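# Discontinuous Deconfinement in the Chiral Color Dielectric Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how uniform quark matter is reached at zero temperature in the mean field chiral Color Dielectric Model with a single minimum potential. This transition has been thought to be smooth. We prove that it is discontinuous: a non-uniform phase that competes with massive quark matter differs from it by a finite field amplitude, whatever its geometry and period. The result holds for all parameters in the scalar sector, and extends to pions under an explicit condition satisfied by the fits to the nucleon. Chiral restoration in uniform matter is first order, and the sigma field stays above $\sqrt{2/3}\,f_\pi$ until it occurs. The main tool is a bound showing that stability in the random phase approximation implies nonlinear local stability.

## I. INTRODUCTION

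The Equation Of State (EOS) of cold Quark Matter (QM), and the way in which this phase is reached, are basic inputs for the physics of compact stars. The Color Dielectric Model (CDM) [1] is well suited to these questions, because one Lagrangian describes both nucleons and a uniform gas of quarks.

Extending Ref. [2], Drago, Fiolhais and Tambini [3] computed the EOS with parameters fitted to the nucleon. For a Double Minimum (DM) potential they showed that the confining field between two nucleons jumps at a critical distance, and identified this jump with a first order transition. Only the Single Minimum (SM) version gave a realistic EOS. For that version they concluded that deconfinement is smooth and probably not first order, but gave no proof. They also studied the scalar instabilities numerically in the Random Phase Approximation (RPA), and left the pion channel open.

To our knowledge the question has remained open within the model. Applications to stars [4,5] join the CDM to a separate hadronic EOS by a Gibbs or Maxwell construction, which builds in the order of the transition. Wigner–Seitz calculations in related models [6] treat particular cells and parameters. Stability analyses of dense matter [7] keep only terms quadratic in the modulation. The answer is not automatic. Landau's cubic term argument [8] covers only certain lattices, and crystals in other chiral models do melt continuously [7].

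In this paper we prove that the transition in the SM version is discontinuous, by the criterion that Ref. [3] applies to the DM version. No ansatz is made for the confined phase.

The proof has two parts. First, non-negative pressure forces RPA stability at every momentum. Second, the terms beyond RPA are negligible for small amplitudes, uniformly in the shape and period of the modulation. The second part needs care, because the Fermi sea has no gap. The closest rigorous results are those of Frank, Lewin, Lieb and Seiringer [9] for a non-relativistic gas. They obtain a uniform bound with a non-sharp constant, and the exact second order term for a fixed potential. We obtain uniformity and the exact constant together, for small matrix potentials in the Dirac equation.

Sect. II describes the model. Sect. III gives the uniform EOS, and Sect. IV treats chiral restoration. RPA stability is proved in Sect. V and the discontinuity in Sect. VI. Sect. VII contains the conclusions, and the nonlinear bound is proved in the Appendix.

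## II. THE COLOR DIELECTRIC MODEL

### A. Lagrangian and mean field energy

We use the chirally invariant SM Lagrangian of Ref. [3], with two flavors and three colors. The sign of the chiral fields is reversed, so that $\sigma=+f_\pi$ in the vacuum:

$$
\begin{aligned}
\mathcal L={}&i\bar\psi\gamma^\mu\partial_\mu\psi-\Big(\frac g\chi\Big)^p\bar\psi(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)\psi+\tfrac12(\partial\chi)^2+\tfrac12(\partial\sigma)^2+\tfrac12(\partial\vec\pi)^2-U,\\
U={}&\tfrac12M^2\chi^2+B\Big(1-\frac{\sigma^2+\vec\pi^2}{f_\pi^2}\Big)^2,\qquad B=\frac{m_\sigma^2f_\pi^2}8 .
\end{aligned}\tag{1}
$$

The exponent is any real number $p\ge1$. Writing $\sigma+i\gamma_5\vec\tau\cdot\vec\pi=\phi\,e^{i\gamma_5\vec\tau\cdot\vec\theta}$, the quark Hamiltonian is

$$
H=-i\boldsymbol\alpha\cdot\nabla+\beta\,m(\mathbf x)\,e^{i\gamma_5\vec\tau\cdot\vec\theta},\qquad m(\mathbf x)=g^p\phi/\chi^p .
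$$

The fields are static and Lipschitz continuous, with $\chi>0$, and periodic on an arbitrary lattice. The cell may have any size, so it may hold a disordered arrangement of many nucleons.

As in Ref. [3], the Dirac sea is omitted. At quark chemical potential $\mu$ the grand potential per unit volume is

$$
\Omega=\Omega_Q+\Big\langle\tfrac12(\nabla\chi)^2+\tfrac12(\nabla\sigma)^2+\tfrac12(\nabla\vec\pi)^2+U\Big\rangle,\qquad
\Omega_Q={\rm Tr}\big[(H-\mu)\mathbf 1_{(0,\mu)}(H)\big].\tag{2}
$$

Brackets denote the spatial average, and Tr is the trace per unit volume. Any other filling of the positive levels, such as three quarks per soliton, can only raise $\Omega$. Our lower bounds therefore cover those fillings too.

### B. The parameters

Put $G=\sqrt{gM}$. The fits of Ref. [3] have $f_\pi=93$ MeV and $m_\sigma=1.2$ GeV, with $G=184$ MeV for $p=1$ and $G=148$ MeV for $p=2$. Ref. [5] uses $p=1$ and $G=198$ MeV.

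For the scalar fields we need no restriction on the parameters. For the pion we assume

$$
\Big(\frac G{f_\pi}\Big)^4\le\frac{8p^3}{\pi^2(2p+1)^2}\Big(\frac{2\pi^2}3\Big)^{2+1/p}.\tag{3}
$$

This allows $G$ up to 209 MeV for $p=1$ and up to 215 MeV for $p=2$. All three fits satisfy it.

## III. MEAN FIELD EOS OF UNIFORM QM

Take constant fields with $0<m<\mu$, and define

$$
k_F=m\sinh t,\qquad \mu=m\cosh t,\qquad I_n=\int_0^t\sinh^n\tau\,d\tau,\qquad y=1-\phi^2/f_\pi^2 .
$$

The kinetic pressure $P_Q$ and the scalar density $\rho_S=-\partial P_Q/\partial m$ are given by

$$
P_Q=\frac2{\pi^2}m^4I_4,\qquad S\equiv m\rho_S=\frac6{\pi^2}m^4I_2 .\tag{4}
$$

The field equations for $\chi$ and $\phi$ read

$$
M^2\chi^2=G^4(\phi/m)^{2/p}=pS,\qquad 4By(1-y)=S .\tag{5}
$$

In particular $0<y<1$. The total pressure $P=P_Q-U$ of a solution obeys

$$
\frac PS=\frac{I_4}{3I_2}-\frac p2-\frac y{4(1-y)} .\tag{6}
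$$

The vacuum has $\Omega=0$, so an equilibrium phase has $P\ge0$. By Eq. (6) this means

$$
\frac{I_4}{I_2}\ge\frac34\Big(2p+\frac y{1-y}\Big).\tag{7}
$$

Since $I_4/I_2<\sinh^2t$, it follows that $\sinh^2t>3/2$, and hence $t>1$.

For $p=1$, Eqs. (4) and (5) reduce to

$$
m^2=\frac{2G^4}{m_\sigma^2\,y},\qquad I_2(t)=\frac{\pi^2f_\pi^2m_\sigma^6}{48\,G^8}\,y^3(1-y).\tag{8}
$$

With the parameters of Ref. [3] the pressure vanishes at $y\simeq0.064$ and $t\simeq1.28$. There $m\simeq158$ MeV and the baryon density is $0.16\ {\rm fm}^{-3}$, in agreement with the minimum of the EOS found in that paper.

## IV. CHIRAL SYMMETRY RESTORATION

Besides the vacuum and massive QM there is a restored phase. It is the limit $\chi,\phi,m\to0$, and has $\Omega=B-P_Q(m=0)$.

These three phases exhaust the uniform minima. Indeed, states with $m\ge\mu$ have $\Omega\ge0$. If $m\to0$ at bounded energy then $\phi\to0$, and no limit with $\phi\to0$ lies below the restored phase. Any other minimum solves Eq. (5).

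*Whenever massive QM is the lowest uniform state,*

$$
y<\frac1{2p+1},\qquad\text{that is,}\qquad \phi^2>\frac{2p}{2p+1}f_\pi^2\ge\frac23f_\pi^2 .\tag{9}
$$

To prove this, note that $\rho_S/m=(6/\pi^2)\int_0^{k_F}k^2dk/\sqrt{k^2+m^2}$ decreases with $m$ at fixed $\mu$. Therefore

$$
P_Q(0)-P_Q(m)=\int_0^m\rho_S(m')\,dm'>S/2 .
$$

The condition $U-P_Q(m)\le B-P_Q(0)$, together with Eq. (5), then gives

$$
B(1-y^2)>\tfrac12(p+1)S=2(p+1)By(1-y).
$$

Dividing by $B(1-y)$ yields Eq. (9).

The sigma field can thus vanish only by a jump, for every choice of parameters. A chiral transition was found numerically in Ref. [2], and Ref. [3] observed that $\sigma$ changes slowly. Eq. (9) gives a bound that is independent of the couplings. For the $p=1$ fit of Ref. [3], Eq. (8) reaches $y=1/3$ only at $\mu\simeq0.98$ GeV, about fifty times nuclear density.

We call $\mathcal E$ the set of solutions of Eq. (5) with $P\ge0$ and $y\le1/(2p+1)$. It contains every massive uniform equilibrium state.

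For given model parameters $\mathcal E$ is compact. The first of Eqs. (5) and $S\le B$ bound $m$ from below. Eq. (4) and $t>1$ then bound $m$ and $t$ from above, and keep $S$ and $y$ away from zero.

## V. QUARK MATTER INSTABILITIES

### A. The second order energy

From now on $\chi$, $\phi$ and $m$ refer to a state in $\mathcal E$. The perturbed fields are $\chi e^{a(\mathbf x)}$, $\phi e^{b(\mathbf x)}$ and $\vec\theta(\mathbf x)$. The perturbed mass is $me^u$, with $u=b-pa$.

The local rotation $e^{i\gamma_5\vec\tau\cdot\vec\theta/2}$ turns $H$ into $H_0+V$, where

$$
H_0=-i\boldsymbol\alpha\cdot\nabla+\beta m,\qquad
V=\beta m(e^u-1)-\tfrac12\gamma_5\boldsymbol\alpha\cdot\nabla(\vec\tau\cdot\vec\theta)+O(|\theta||\nabla\theta|).\tag{10}
$$

The last two terms of $V$ are traceless in isospin. The first order quark energy is therefore $\Omega_1=S\langle e^u-1\rangle$.

The second order energy is

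$$
\Omega_2[V]=\sum_{i\ {\rm occupied}}\ \sum_{j\ {\rm unoccupied}}\frac{|V_{ij}|^2}{E_i-E_j},\tag{11}
$$

where $j$ includes the negative energy states. It is a sum over the Fourier components $V_{\mathbf q}$. Since $\mu$ is fixed, the coefficient at $q=0$ is defined by its limit as $q\to0$.

We may add the occupied states $j$ as a principal value, because they cancel in pairs. For a vertex $\Gamma$, the sum over $j$ and over the spin of $i$ then gives

$$
-\frac{{\rm tr}\,[(E+H_0(\mathbf k))\,\Gamma\,(E+H_0(\mathbf k+\mathbf q))\,\Gamma]}{2E\,D},\qquad E=\sqrt{k^2+m^2},\quad D=q^2+2\mathbf k\cdot\mathbf q .
$$

The Dirac trace is $2(4m^2+q^2-D)$ for $\Gamma=\beta$. For $\Gamma=\gamma_5\boldsymbol\alpha\cdot\mathbf q$ it is $8m^2q^2+4D\,\mathbf k\cdot\mathbf q$. Mixed terms vanish by isospin. The part of $V$ linear in the fields thus gives the usual density dependent polarizations (cf. Ref. [10]):

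$$
\Omega_2=\frac12\sum_{\mathbf q}\Big\{\big[S-m^2(4m^2+q^2)\Pi(q)\big]|u_{\mathbf q}|^2-m^2q^2\Pi(q)|\vec\theta_{\mathbf q}|^2\Big\},
$$

$$
\Pi(q)=\frac3{2\pi^2}\int_0^{k_F}\frac{k\,dk}{qE}\ln\Big|\frac{q+2k}{q-2k}\Big| .
$$

Now add $\Omega_1$ and the meson energy. The linear terms cancel by Eq. (5), which also gives $U_{aa}=2pS$ and $U_{bb}=2S(1-2y)/y$. After dropping the non-negative gradient terms of $a$ and $b$, the quadratic part of $\Omega$ is

$$
\mathcal Q=\sum_{\mathbf q}\Big\{S\Big[p|a_{\mathbf q}|^2+\frac{1-2y}y|b_{\mathbf q}|^2-X(q)|u_{\mathbf q}|^2\Big]+\frac{q^2}2\big[\phi^2-m^2\Pi(q)\big]|\vec\theta_{\mathbf q}|^2\Big\},\tag{12}
$$

with

$$
X(q)=\frac{m^2(4m^2+q^2)\Pi(q)}{2S}-1 .
$$

Because of the factor $4m^2+q^2$, a positive compressibility does not by itself exclude an instability at finite $q$.

### B. Scalar modes

We first bound $\Pi$. The weight $\mathbf 1_{k<k_F}/E$ is decreasing, so it is a positive superposition of steps $\mathbf 1_{k<\kappa}$. For one step,

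$$
\int_0^\kappa\frac{k\,dk}q\ln\Big|\frac{q+2k}{q-2k}\Big|=\kappa\,\ell\Big(\frac q{2\kappa}\Big),\qquad
\ell(x)=\begin{cases}1-\sum_{n\ge1}\dfrac{x^{2n}}{4n^2-1},&x\le1,\\[2mm]\sum_{n\ge1}\dfrac{x^{-2n}}{4n^2-1},&x\ge1,\end{cases}
$$

where $\ell$ is the Lindhard function. Clearly $0\le\ell\le1$.

For $x\le1$ we have $x^2\ell\le x^2-x^4/3-x^6/15\le3/5$, since this polynomial increases on $[0,1]$. For $x\ge1$ we have $x^2\ell\le1/2$. Hence $q^2\kappa\ell\le\frac{36}5\int_0^\kappa k^2dk$. Superposing the steps gives

$$
\Pi(q)\le\frac{3t}{2\pi^2},\qquad m^2q^2\Pi(q)\le\frac95S,\qquad X(q)\le\frac t{2I_2}-\frac1{10}.\tag{13}
$$

The link with the pressure is the inequality

$$
\frac t{2I_2}-\frac1{10}<\frac{15\,I_2}{16\,I_4}\qquad(t>0).\tag{14}
$$

It is equivalent to $\Delta\equiv75I_2^2+8I_2I_4-40tI_4>0$. With $x=2t$ we have $I_2=(\sinh x-x)/4$ and $I_4=(\sinh2x-8\sinh x+6x)/32$. Therefore

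$$
\begin{aligned}
16\Delta&=\sinh x\sinh2x+67\sinh^2x-56x\sinh x-11x\sinh2x+9x^2\\
&=\frac12\sum_{n=6,8,\dots}\big[3^n-(11n-67)2^n-112n-1\big]\frac{x^n}{n!}.
\end{aligned}
$$

The bracket equals 120 for $n=6$ and 288 for $n=8$. For $n\ge10$ it is positive, because $3^n>(11n-65)2^n$ and $2^{n+1}>112n+1$. This proves Eq. (14).

By the Cauchy–Schwarz inequality,

$$
|b-pa|^2\le p_*\Big[p|a|^2+\frac{1-2y}y|b|^2\Big],\qquad p_*=p+\frac y{1-2y}.
$$

The scalar part of $\mathcal Q$ is therefore uniformly positive if $\sup_qX<1/p_*$. Eqs. (13), (14) and (7) give

$$
\sup_qX(q)<\frac{15I_2}{16I_4}\le\frac5{4\,[2p+y/(1-y)]}\le\frac1{p_*}.\tag{15}
$$

The last step is equivalent to $y(1+3y)/[(1-y)(1-2y)]\le3p$. The left side increases with $y$ and equals 3 at $y=1/3$, so the step holds throughout $\mathcal E$.

### C. Pion modes

By Eq. (13) it suffices to show that $(m/\phi)^2t<2\pi^2/3$. Since $t>1$ and $p\ge1$, we have $I_2>t^3/3\ge t^{2+1/p}/3$. Eqs. (4) and (5) then imply

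$$
\Big(\frac{m^2t}{\phi^2}\Big)^{2+1/p}<\frac{\pi^2G^4}{2p\,\phi^4}\le\frac{\pi^2(2p+1)^2}{8p^3}\frac{G^4}{f_\pi^4}.
$$

Condition (3) gives the required bound. There is thus no linear instability towards pion condensation, at any momentum, anywhere in $\mathcal E$.

Since $\mathcal E$ is compact, there is a single constant $c>0$ such that

$$
\mathcal Q\ge2c\,\mathcal N,\qquad\mathcal N=\big\langle a^2+b^2+|\nabla\theta|^2/f_\pi^2\big\rangle .\tag{16}
$$

## VI. THE DECONFINEMENT TRANSITION

### A. Beyond RPA

Eq. (16) alone does not exclude a smooth transition. The range of validity of the expansion might shrink to zero along a sequence of modulations, for instance as the period grows. The following bound, proved in the Appendix, rules this out. We write $|V|$ for the Hilbert–Schmidt norm of a matrix, and $\|V\|^2=\langle|V|^2\rangle$.

*Let $(m,\mu)$ range over a compact subset of $0<m<\mu$. For every $\eta>0$ there is an $\epsilon>0$ such that*

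$$
\Omega_Q[V]\ge\Omega_Q[0]+\Omega_1[V]+\Omega_2[V]-\eta\|V\|^2\tag{17}
$$

*for every periodic Hermitian matrix potential with $\sup|V|\le\epsilon$, on every lattice. Moreover $|\Omega_2[V]|\le C\|V\|^2$.*

We measure the amplitude of a modulation by

$$
d=\sup_{\mathbf x}\big(|a|+|b|+|\theta|+|\nabla\theta|/f_\pi\big).
$$

Our main result is the following.

***Fix the model parameters, with $p\ge1$ and condition (3). There are constants $d_0>0$ and $c>0$ such that, for every state in $\mathcal E$ and every periodic configuration with $d\le d_0$ at the same $\mu$,***

$$
\Omega\ge\Omega_{\rm uniform}+c\,\mathcal N .\tag{18}
$$

***The constants do not depend on the lattice or on the density. For configurations with $\vec\theta=0$, condition (3) is not needed.***

To prove it, insert Eq. (10) in Eq. (17). We have $\sup|V|\le Cd$ and $\|V\|^2\le C\mathcal N$. Since $\Omega_2$ is bounded, replacing $V$ by its linear part changes $\Omega_2$ by at most $Cd\,\mathcal N$. The Taylor remainders of $\Omega_1$ and $U$ obey the same bound. The angular gradient energy of the chiral field is at least $\frac12\phi^2(1-Cd)\langle|\nabla\theta|^2\rangle$. Hence

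$$
\Omega-\Omega_{\rm uniform}\ge\mathcal Q-C(\eta+d)\,\mathcal N .
$$

Choosing first $\eta$ and then $d_0$ small, Eq. (18) follows from Eq. (16).

### B. The jump of the order parameter

By Eq. (18), any non-uniform phase that coexists with massive QM, or is preferred to it, has amplitude $d>d_0$.

The limit of small amplitude cannot be approached from neighboring chemical potentials either. Let $\mu_n\to\mu_c$, and let $\Phi_n$ be configurations with $\Omega$ no higher than that of any uniform state at $\mu_n$. Suppose that they converge, in the amplitude $d$, to a uniform configuration with $0<m<\mu_c$.

By Eq. (17) the limit is a lowest uniform state at $\mu_c$, so it lies in $\mathcal E$. Its Hessian in $(a,b)$ at $q=0$ is positive. The implicit function theorem then gives nearby uniform solutions at $\mu_n$. The strict bounds of Sect. V persist for them by continuity, and so does Eq. (18). Hence $\Phi_n$ is uniform for large $n$.

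*A confined phase therefore cannot dissolve continuously into massive QM.* The modulation of the fields must drop from a finite amplitude to zero. A jump of a local field value is the criterion for a first order transition in the Appendix of Ref. [3], and we see that it does not require a second minimum of the potential. If no clustered phase intervenes, QM is reached directly from the vacuum, and the density itself jumps.

### C. Large amplitudes

The restriction on $d$ cannot be removed from Eq. (18). Consider the chiral wave of Dautry and Nyman [11], with constant $\phi$ and $\chi$ and with $\vec\theta=(0,0,2mz)$. Its lower positive energy branch is

$$
E^2=k_\perp^2+\big(\sqrt{k_z^2+m^2}-m\big)^2 .
$$

All states with $k_\perp<\mu/4$ and $k_z^2<m\mu/2$ have $E<\mu/2$, and their density grows as $\sqrt m$.

In the CDM we can let $m\to\infty$ while $m\phi\to0$, by taking $\chi=g(\phi/m)^{1/p}$. The meson energy then tends to $B$, so $\Omega\to-\infty$ for every $\mu>0$.

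The mean field model without the sea must therefore be used with such configurations excluded. This agrees with its use in Ref. [3], where the chiral fields stay near their vacuum values. Our conclusion holds for any admitted class of periodic configurations that contains the uniform ones.

## VII. CONCLUSIONS

We have studied the SM chiral CDM for every exponent $p\ge1$. The results are:

– Deconfinement into massive QM is discontinuous. This holds for any geometry and period of the confined phase, and reverses the expectation of Ref. [3] within the mean field model.

– Massive QM in equilibrium is stable against scalar modes of all momenta, for all parameters. Under condition (3) it is also stable against pion modes. The stability extends to finite amplitudes.

– Chiral restoration in uniform matter is first order. The sigma field jumps by at least $\sqrt{2p/(2p+1)}\,f_\pi$.

– The bound (17) does not use the form of the meson potential. It can be applied to other relativistic mean field models with massive fermions and no sea.

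These results concern isospin symmetric matter in the chiral limit, in the mean field approximation. Three-quark correlations and projection corrections are not included. We have proved that $d_0$ is positive but have no useful numerical value for it. Our order parameter is a local amplitude, so we obtain no lower bound on the density jump. In particular, we do not exclude finite amplitude defects whose concentration vanishes at the transition.

## APPENDIX

Here we prove Eq. (17). We work with the density matrix relative to the Fermi sea, as in Ref. [9]. Long wavelengths are treated by cutting the Fermi surface into patches, an idea taken from bosonization [12]. Eq. (A6) below is a matrix form of the familiar bound for one-dimensional chiral fermions, and we prove it directly.

We use units with $\mu$ of order one. Constants $C$ depend only on the compact set of $(m,\mu)$. The indices $i,j$ label plane wave eigenstates of $H_0$. The first sum includes $\int d^3k/(2\pi)^3$. The second is discrete, because a periodic operator connects $\mathbf k$ only to $\mathbf k+\mathbf q$ with $\mathbf q$ in the reciprocal lattice. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms per unit volume.

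### 1. Removing the sea

For $\epsilon<m/2$ the operator $H=H_0+V$ has no spectrum in $[-m/2,m/2]$. Choose a smooth function $F$ such that

- $F(E)=E-\mu$ on $[m/2,2\mu]$,
- $F\ge\mu$ above $2\mu$,
- $F=2\mu$ for $E\le-m/2$ and for $E\ge3\mu$.

Put $\xi_i=F(E_i)$ and $W=F(H)-F(H_0)$. Let $\gamma$ and $\gamma_0$ be the spectral projectors of $H$ and $H_0$ on $(0,\mu)$, and let $Q=\gamma-\gamma_0$. Then

$$
\Omega_Q[V]={\rm Tr}\,F(H)\gamma=\Omega_Q[0]+{\rm Tr}\,\gamma_0W+T+{\rm Tr}\,WQ,\qquad T={\rm Tr}\,F(H_0)Q .\tag{A1}
$$

Since $\gamma$ is a projector, $(Q^2)_{ii}=|Q_{ii}|$. Also $Q_{ii}$ has the sign of $\xi_i$. Thus $T=\sum_i|\xi_i||Q_{ii}|=\sum_{ij}|\xi_i||Q_{ij}|^2$. For any operator $A$ and any $0<\eta<1/6$, the Cauchy–Schwarz inequality gives

$$
|{\rm Tr}\,AQ|\le\eta T+\frac{[A]}{2\eta},\qquad[A]\equiv\sum_{ij}\frac{|A_{ij}|^2}{|\xi_i|+|\xi_j|}.\tag{A2}
$$

Let $R=(H-z)^{-1}$ and $R_0=(H_0-z)^{-1}$. The Helffer–Sjöstrand formula [13] expresses $W$ as an integral of $R-R_0$ over a bounded region of the $z$ plane. The weight vanishes to any prescribed order on the real axis, so inverse powers of ${\rm Im}\,z$ are harmless.

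The identity $R-R_0=-R_0VR_0+R_0VRVR_0$ splits $W$ into $W_1+W'$. The operator norm of $W_1$ is at most $C\epsilon$, and

$$
(W_1)_{ij}=V_{ij}F_{ij},\qquad F_{ij}=\frac{\xi_i-\xi_j}{E_i-E_j}.
$$

Let $W_2$ be $W'$ with $R$ replaced by $R_0$. Let $\Lambda$ project on the thin shell $|\xi|<\delta$. Then

$$
\|W'\|_2\le C\epsilon\|V\|,\qquad\|\Lambda W'\Lambda\|_1\le C\delta\|V\|^2,\qquad|{\rm Tr}\,\gamma_0(W'-W_2)|\le C\epsilon\|V\|^2 .
$$

For the first bound, write $R_0VRVR_0=(R_0VR_0)VR$ and use $\int d^3k\,|R_0(\mathbf k)|^4<\infty$. The other two follow from $\|V\Lambda\|_2^2\le C\delta\|V\|^2$ and $\|V\gamma_0\|_2^2\le C\|V\|^2$. Since $\|Q-\Lambda Q\Lambda\|_2^2\le2T/\delta$, we obtain

$$
|{\rm Tr}\,W'Q|\le\eta T+C\Big(\delta+\frac{\epsilon^2}{\eta\delta}\Big)\|V\|^2 .\tag{A3}
$$

For occupied $i$ we have $(W_1)_{ii}=V_{ii}$ and $(W_2)_{ii}=\sum_j|V_{ij}|^2(1-F_{ij})/(E_i-E_j)$, where occupied $j$ contribute zero. Hence $\Omega_1={\rm Tr}\,\gamma_0W_1$ and

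$$
\Omega_2={\rm Tr}\,\gamma_0W_2-L,\qquad L=\sum_{\xi_i<0<\xi_j}\frac{|(W_1)_{ij}|^2}{\xi_j-\xi_i}.
$$

Both terms are bounded by $C\|V\|^2$, the second because the three-dimensional Lindhard function is bounded.

Let $e(\mathbf k)$ be a smooth orthonormal frame of positive energy spinors. As $q\to0$, the positive energy part of $L$, averaged over $\pm\mathbf q$, contributes

$$
\frac1{2v_F}\oint_{k=k_F}\frac{d^2k}{(2\pi)^3}\,|e(\mathbf k)^\dagger V_{\mathbf q}e(\mathbf k)|^2+o(1)|V_{\mathbf q}|^2,\qquad v_F=\frac{k_F}\mu .\tag{A4}
$$

This also defines its value at $q=0$. It remains to bound $T+{\rm Tr}\,WQ$ from below by $-L$, up to small errors.

### 2. Separating the scales

Fix a large integer $K$ and a small $\delta_0$. For $\delta=\delta_0K^{-2n}$, with $n=1,\dots,K$, the ranges $\delta/K<q<K\delta$ are disjoint. We can therefore choose $\delta$ so that its range carries at most a fraction $1/K$ of $\|V\|^2$. Momenta $q\le\delta/K$ will be called soft.

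Divide the shell into finitely many angular patches with piecewise smooth boundaries, and let $\Lambda_\nu$ be their projectors. In each patch choose an axis $\mathbf n$ through it, and write $\mathbf k=(\mathbf k_\perp,k_\parallel)$. Let $\mathbf k^*$ be the nearby point of the Fermi surface with the same $\mathbf k_\perp$, and put $s=k_\parallel-k_\parallel^*$. For small patches and small $\delta_0$, depending only on $\eta$,

$$
|\xi|\ge v|s|,\qquad v=(1-\eta)v_F .
$$

Define $w_\nu(\mathbf k+\mathbf q,\mathbf k)=e(\mathbf k^*+\mathbf q)^\dagger V_{\mathbf q}e(\mathbf k^*)$ when $\mathbf q$ is soft and both momenta lie in patch $\nu$. Set it to zero otherwise. Define $A$ by

$$
W_1=(1-\Lambda)W_1(1-\Lambda)+\sum_\nu w_\nu+A .
$$

Each element of $A$ has one momentum $\mathbf k$ in the shell. Write $\xi'$ for the value of $\xi$ at $\mathbf k'=\mathbf k+\mathbf q$. The solid angle element is $d\hat k=2\pi k'dk'/(kq)$, with $|k-q|\le k'\le k+q$, so

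$$
\int d\hat k\,|\xi'|^{-1/2}\le C(1+q^{-1/2}).
$$

The coefficient of $|V_{\mathbf q}|^2$ in $[A]$ is bounded as follows.

1. If the other state has negative energy, it is at most $C\delta$.
2. If $q$ is not soft, use $|\xi|+|\xi'|\ge|\xi\xi'|^{1/2}$. The coefficient is at most $C\delta^{1/2}(1+q^{-1/2})$. This is at most $C(\delta^{1/2}+K^{-1/2})$ for $q\ge K\delta$, and at most $CK^{1/2}$ in the range that carries a fraction $1/K$ of the weight.
3. If $q$ is soft and $\mathbf k'$ is outside the shell, then $\mathbf k$ lies within $q$ of its edge. The coefficient is at most $Cq/\delta\le C/K$.
4. If $q$ is soft and $\mathbf k'$ is in another patch, then $\hat k$ lies in a solid angle $C_\eta q$. Use $|\xi|+|\xi'|\ge|\xi|^{3/4}|\xi'|^{1/4}$ and the Cauchy–Schwarz inequality in the angles. The coefficient is at most $C_\eta(\delta q)^{1/4}$.
5. If $q$ is soft and $\mathbf k'$ is in the same patch, the matrix element is at most $C|\xi||V_{\mathbf q}|$. The coefficient is at most $C\delta^2$.

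Together these give

$$
[A]\le\big(CK^{-1/2}+C_\eta\delta^{1/2}\big)\|V\|^2 .\tag{A5}
$$

### 3. One patch

Let $T_\nu$ be the part of $\sum_i|\xi_i||Q_{ii}|$ that comes from patch $\nu$. Write $Q_\nu=\Lambda_\nu Q\Lambda_\nu$ in the frame $e(\mathbf k)$, and define the matrix

$$
J(\mathbf k_\perp,\mathbf q)=\int\frac{dk_\parallel}{2\pi}\,Q_\nu(\mathbf k+\mathbf q,\mathbf k).
$$

We claim that

$$
T_\nu\ge\pi v\sum_{\mathbf q}\int\frac{d^2k_\perp}{(2\pi)^2}|J|^2 .\tag{A6}
$$

Extend $k^*_\parallel(\mathbf k_\perp)$ arbitrarily outside the patch, and let $\Theta$ project on $s<0$. Then $0\le\Theta+Q_\nu\le1$. For $r>0$, let $\Theta^r$ and $Q^r_\nu$ be obtained by replacing every momentum $\mathbf k$ with $\mathbf k+r\mathbf n$.

The operators $1-\Theta-Q_\nu$ and $\Theta^r+Q_\nu^r$ are non-negative, so the trace of their product is non-negative. This product has bounded support in momentum, because $(1-\Theta)\Theta^r=0$. Expanding it gives

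$$
{\rm Tr}\,Q_\nu Q_\nu^r\le{\rm Tr}\,(1-\Theta)Q^r_\nu-{\rm Tr}\,Q_\nu\Theta^r=\sum_{i\in\nu,\ |s_i|>r}|Q_{ii}| .
$$

The left side is even in $r$. Its integral with measure $dr/2\pi$ over the real line is $\sum_{\mathbf q}\int d^2k_\perp|J|^2/(2\pi)^2$. The right side, with $r$ replaced by $|r|$, integrates to $\pi^{-1}\sum_{i\in\nu}|s_i||Q_{ii}|\le T_\nu/(\pi v)$. This proves Eq. (A6).

On the support of $Q_\nu$ the matrix $w_\nu$ does not depend on $k_\parallel$. The trace ${\rm Tr}\,w_\nu Q$ therefore involves only $J$. With $\lambda=1-3\eta$, Eq. (A6) gives

$$
|{\rm Tr}\,w_\nu Q|\le\lambda T_\nu+\frac1{4\pi v\lambda}\sum_{\mathbf q\ {\rm soft}}\int\frac{d^2k_\perp}{(2\pi)^2}|w_\nu|^2 .
$$

Now sum over the patches. Projected area does not exceed area on the Fermi surface, and the thickness of the shell adds at most $C_\eta\delta$. Comparing with Eq. (A4), we find for small $\delta_0$

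$$
\sum_\nu|{\rm Tr}\,w_\nu Q|\le\lambda\sum_\nu T_\nu+\frac{L_{\rm in}}\lambda+C\eta\|V\|^2 ,\tag{A7}
$$

where $L_{\rm in}$ is the soft, positive energy part of $L$.

### 4. Outside the shell

Put $T_{\rm out}=T-\sum_\nu T_\nu$. Outside the shell, the two blocks of $Q$ that are diagonal with respect to $\gamma_0$ have definite signs. Their total trace norm is at most $T/\delta$. For the off-diagonal blocks we complete the square. This gives

$$
|{\rm Tr}\,(1-\Lambda)W_1(1-\Lambda)Q|\le C\frac\epsilon\delta T+\lambda T_{\rm out}+\frac{L_{\rm out}}\lambda ,\tag{A8}
$$

where $L_{\rm out}$ is the part of $L$ with both states outside the shell. A soft positive energy particle–hole pair lies inside the shell, so $L_{\rm in}+L_{\rm out}\le L$.

Given $\eta$, choose successively the patches, $K$ large, $\delta_0$ small, and $\epsilon$ small compared with $\eta\,\delta_0K^{-2K}$. None of these choices depends on $V$ or on its lattice.

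Then $C\epsilon/\delta\le\eta$, and the multiples of $T$ in Eqs. (A2), (A3), (A7) and (A8) add up to at most $(\lambda+3\eta)T=T$. Using Eq. (A5), we obtain

$$
T+{\rm Tr}\,WQ\ge-L-C\eta\|V\|^2 .
$$

Inserting this in Eq. (A1) and rescaling $\eta$ proves Eq. (17).
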